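\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Finite Density Big Bang in Gauss-Bonnet Induced Gravity with a Dynamical Non-Minimally Coupled Scalar Field on the Brane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the beginning of a self-accelerating brane universe with a Gauss-Bonnet bulk and induced gravity $\alpha(\phi)R$, when the scalar field obeys its own equation of motion. For a flat brane with matter of non-negative pressure, we prove that the density stays finite whenever the coupling and the potential are bounded below. The maximum redshift obeys an explicit bound which does not involve the shape of either function. We find the initial Hubble rate in closed form. It is controlled by $\alpha+\frac{3}{2\kappa_4^2}(d\alpha/d\phi)^2$ and differs from the value obtained earlier with a prescribed field. For almost all initial data the beginning is a sudden singularity. For $\alpha=1-\xi\kappa_4^2\phi^2$ and renormalizable potentials, all solutions have finite density if and only if $\xi\le 1/6$. The finiteness of the density extends to open branes and to a bulk black hole, but it fails on a closed brane.\\
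{\bf PACS}: 04.50.-h, 98.80.-k, 04.20.Dw\\
{\bf Key Words}: Scalar-Tensor Gravity, Induced Gravity, Gauss-Bonnet Braneworld, Cosmological Singularities
\end{abstract}

\section{Introduction}
In braneworld cosmology the observed universe is a hypersurface in a higher dimensional bulk \cite{RS}. An induced gravity term on the brane, as in the Dvali-Gabadadze-Porrati (DGP) model, modifies the expansion at low energies and allows a self-accelerating branch \cite{DGP}. A Gauss-Bonnet (GB) term in the bulk modifies it at high energies \cite{GB}. Kofinas, Maartens and Papantonopoulos found that the two terms together (the GBIG model) bound the density, for any spatial curvature and equation of state \cite{KMP}. Brown, Maartens, Papantonopoulos and Zamarias showed that this bound belongs to the self-accelerating solutions \cite{BMPZ}, and that these start from a sudden singularity of the kind described in \cite{SS}. Brown added brane tension and an AdS bulk, and obtained the initial state and the bouncing solutions explicitly \cite{Brown}. Related singularities have been studied for branes without induced gravity \cite{MSS} and, recently, in five-dimensional GB cosmology \cite{AARZ}. An infinite tower of bulk curvature corrections can remove the singularity altogether \cite{SYC}.

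On the other hand, a scalar field on the brane is expected to couple to the induced curvature \cite{Faraoni,BW}. Nozari and Fazlpour included such a coupling $\alpha(\phi)$ in the GBIG model \cite{NF}. They concluded that it controls the initial density, and that a large $\alpha$ eliminates the bouncing branch. In their analysis the field is either constant or a prescribed power of time, and its equation of motion is not imposed. The related model with $f(R)$ on the brane has been studied at late times on the normal branch \cite{NKR}.

The density bounds of \cite{KMP,BMPZ,Brown,NF} are algebraic: above a certain density the Friedmann equation has no self-accelerating root. This argument does not settle the question for a dynamical field. The critical density grows like $\alpha^3$, and $\alpha$ may grow without limit towards the past. To our knowledge it has not been decided whether the finite density big bang survives in this situation.

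In this paper we decide this for general coupling functions and potentials. In Section 2 we write the full system of equations. In Section 3 we show that $\alpha$ cannot grow fast enough to keep up with the matter, and we locate and describe the beginning of the universe. In Section 4 we show that the conformal value $\xi=1/6$ is the exact threshold for a quadratic coupling. Section 5 treats spatial curvature and a bulk black hole.

\section{Gauss-Bonnet Induced Gravity with a Dynamical Scalar Field on the Brane}
We consider a $Z_2$-symmetric brane with tension $\lambda$ and the action
\begin{align}
S={}&\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-g^{(5)}}\Big[R^{(5)}-2\Lambda_5+\beta L_{GB}\Big]\nonumber\\
&+\int d^4x\sqrt{-g}\Big[\frac{\alpha(\phi)}{2\kappa_4^2}R-\frac12(\nabla\phi)^2-V(\phi)-\lambda+L_m\Big],
\end{align}
where $L_{GB}$ is the Gauss-Bonnet invariant, $\beta>0$ and $-3/(4\beta)<\Lambda_5\le0$. The bulk enters through the function $\Psi$ defined by $\Psi+2\beta\Psi^2=\Lambda_5/6+\Upsilon/a^4$, where $\Upsilon$ is the black hole mass. We take the root which has an Einstein limit, so that
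\begin{equation}\label{b}
b\equiv1+4\beta\Psi=\sqrt{1+\tfrac43\beta\Lambda_5+8\beta\Upsilon/a^4}>0 .
\end{equation}
With the cross-over scale $r=\kappa_5^2/2\kappa_4^2$ we define
\begin{gather*}
\tau=\frac tr,\quad h=rH,\quad \gamma=\frac{8\beta}{3r^2},\quad \psi=r^2\Psi,\quad k=r^2K,\quad x=\frac{\kappa_4\phi}{\sqrt6},\\
(\mu,\,P,\,U)=\frac{r\kappa_5^2}{6}\,(\rho,\,p_m,\,V+\lambda).
\end{gather*}
Here $K$ is the spatial curvature, $\rho$ and $p_m$ are the density and pressure of matter, and $b=1+\frac32\gamma\psi$. A dot denotes $d/d\tau$, a prime $d/dx$, and a subscript $N$ the derivative with respect to $N=\ln a$.

The GBIG junction condition \cite{KMP}, with the energy density of the non-minimally coupled field as a source \cite{BW,NF}, gives the Friedmann equation\footnote{The term $\alpha'\dot x=d\alpha/d\tau$ appears as $2\kappa_4^2\,d\alpha/d\tau$ in \cite{NF}. The two forms agree in units $2\kappa_4^2=1$, which we use when comparing results.}
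\begin{equation}\label{F}
\alpha\Big(h^2+\frac{k}{a^2}\Big)+\alpha'\dot xh-\dot x^2=\mu+U+\varepsilon G,
\end{equation}
where
\begin{equation}
G=u(b+\gamma u^2),\qquad u=\sqrt{h^2+k/a^2-\psi}.
\end{equation}
We take $\varepsilon=+1$ throughout, which is the self-accelerating embedding. The other sign has an infinite density big bang already for constant $\alpha$ \cite{BMPZ}. The scalar field equation is
\begin{equation}\label{KG}
\ddot x+3h\dot x+\frac12U'=\frac12\alpha'\Big(\dot h+2h^2+\frac k{a^2}\Big).
\end{equation}
The functions $\alpha$ and $U$ are smooth on the real line. Matter is a finite sum of separately conserved fluids with positive densities and constant equations of state $w_j\ge w\ge0$. Thus $\dot\mu=-3h(\mu+P)$.

Until Section 5 we set $K=\Upsilon=0$, so that $\psi\le0$ and $b$ are constants. To remove $\dot h$ from (\ref{KG}) we introduce
\begin{equation}
p=\dot x-\frac12\alpha'h,\qquad A=\alpha+\frac14\alpha'^2=\alpha+\frac{3}{2\kappa_4^2}\Big(\frac{d\alpha}{d\phi}\Big)^2 .
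\end{equation}
The variable $p$ is proportional to the canonical momentum of the field divided by $a^3$. The combination $A$ is familiar from the Einstein frame of four-dimensional scalar-tensor theory \cite{Faraoni}. Equations (\ref{F}) and (\ref{KG}) become
\begin{gather}
C\equiv Ah^2-p^2-\mu-U-G=0,\label{C}\\
\dot x=p+\tfrac12\alpha'h,\qquad \dot p=-\big(3+\tfrac12\alpha''\big)hp-\tfrac12\big(A'h^2+U'\big).\label{xp}
\end{gather}
Differentiating $C$ and using (\ref{xp}) and matter conservation, we find the identity
\begin{equation}\label{Cdot}
\dot C=h\,(\Delta\dot h+Q),
\end{equation}
where
\begin{align}
\Delta&=2A-\frac bu-3\gamma u,\\
Q&=3(\mu+P)+(6+\alpha'')\dot x^2-4\alpha'h\dot x+\alpha'^2h^2-\tfrac12\alpha'U'.
\end{align}
The Raychaudhuri equation is therefore
\begin{equation}\label{R}
\Delta\dot h=-Q .
\end{equation}
Wherever $u>0$ and $\Delta\ne0$, equations (\ref{xp}), (\ref{R}) and $\dot N=h$ form a regular system which preserves $C=0$. By a solution we mean a maximally extended one, with $a>0$ and $x$ twice continuously differentiable.

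\section{Finite Density Big Bang for a General Coupling Function}
Let $u_0=\sqrt{-\psi}$ and $G_0=u_0(b+\gamma u_0^2)\ge0$ be the values of $u$ and $G$ at $h=0$. Since $(h^2+u_0^2)^{3/2}\ge|h|^3+u_0^3$, we have
\begin{equation}\label{G}
G\ge G_0+\gamma|h|^3 .
\end{equation}
Consider a solution which expands at a time $\tau_0$, with $a=1$, $\mu=\mu_0$, $x=x_0$ and $\alpha=\alpha_0$ at that time. We assume that there are constants $\alpha_*,\mu_*\ge0$ such that, along the solution for $\tau\le\tau_0$,
\begin{equation}\label{hyp}
\alpha\ge-\alpha_*,\qquad U+G_0\ge-\mu_*,\qquad\text{and}\qquad\mu_0>\mu_* .
\end{equation}
If the coupling is positive and $V+\lambda\ge0$, every expanding solution satisfies (\ref{hyp}) with $\alpha_*=\mu_*=0$.

\subsection{Maximum Redshift}
At $h=0$, equation (\ref{F}) gives $\mu=-\dot x^2-U-G_0\le\mu_*$. Going back from $\tau_0$ the density increases as long as $h>0$, so $h$ never reaches zero. Hence $N$ is a time variable on the whole past of the solution, and there
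\begin{equation}\label{mu}
\mu-\mu_*\ge(\mu_0-\mu_*)\,a^{-3(1+w)} .
\end{equation}
Now we define the non-negative quantity
\begin{equation}
y=a\,(\alpha+\alpha_*).
\end{equation}
Dividing (\ref{F}) by $h^2$ and using (\ref{G}), we obtain
\begin{equation}\label{yN}
y_N\ge a(\alpha+\alpha_N)=a\Big[x_N^2+\frac{\mu+U+G}{h^2}\Big]\ge a\Big[x_N^2+\frac{\mu-\mu_*}{h^2}+\gamma h\Big].
\end{equation}
The matter term is large when $h$ is small, and the GB term is large when $h$ is large. The inequality of arithmetic and geometric means gives $m/h^2+\gamma h\ge3(\gamma^2m/4)^{1/3}$ for all $m,h>0$. With (\ref{mu}) this leads to
\begin{equation}\label{key}
y_N\ge a\,x_N^2+c_0\,a^{-w},\qquad c_0=3\Big[\frac{\gamma^2(\mu_0-\mu_*)}{4}\Big]^{1/3}.
\end{equation}
We integrate from any earlier time, with redshift $z=1/a-1$, to $\tau_0$. Since $y\ge0$,
\begin{equation}\label{int}
\int_N^0a\,x_N^2\,dN+c_0\,\frac{(1+z)^w-1}{w}\le\alpha_0+\alpha_* .
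\end{equation}
For $w=0$ the fraction stands for $\ln(1+z)$. The second term bounds the redshift. The first term bounds the field, by the Cauchy-Schwarz inequality and $\int_N^0a^{-1}dN=z$. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it Under assumption (\ref{hyp}), the entire past of the solution satisfies}
\begin{equation}\label{zmax}
\frac{(1+z)^w-1}{w}\le B\equiv\frac{\alpha_0+\alpha_*}{3}\Big[\frac{4}{\gamma^2(\mu_0-\mu_*)}\Big]^{1/3},\qquad (x-x_0)^2\le(\alpha_0+\alpha_*)\,z .
\end{equation}
{\it In particular, the matter density and pressure are bounded.}
\medskip

For radiation this reads $1+z\le(1+B/3)^3$, and for dust $1+z\le e^B$. The bound disappears as $\gamma\to0$, so it is a GB effect. If $\alpha$ and $U$ are bounded below as functions, the density is bounded on every solution. Indeed, $h$ has a fixed sign on any interval where $\mu>\mu_*$, and Result 1 or its time reverse applies there. Such an interval reaches the initial or the final end of the solution, so there are at most two of them.

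The redshift bound used only the Friedmann equation and the sign of the kinetic term. It therefore holds for any number of canonical fields. It also holds for $f(R)$ gravity on the brane, provided $df/dR$ and $R\,df/dR-f$ are bounded below, since this theory obeys (\ref{F}) with $\alpha=df/dR$, $U\propto R\,df/dR-f$ and no $\dot x^2$ term.

\subsection{Initial Hubble Rate and Density}
We now follow the solution to its initial time $\tau_i$. By Result 1, $a$ decreases to some $a_i>0$ and $x$ stays in a compact interval, on which $A\le A_{\max}$. From (\ref{C}) and (\ref{G}),
\begin{equation}\label{box}
Ah^2\ge p^2+(\mu-\mu_*)+\gamma h^3 .
\end{equation}
So $p$ is bounded and
\[
\sqrt{(\mu_0-\mu_*)/A_{\max}}\le h\le A_{\max}/\gamma .
\]
The age $\int dN/h$ is therefore finite. By (\ref{xp}), $\dot x$ and $\dot p$ are bounded, so $x$ and $p$ have limits $x_i$ and $p_i$. We write (\ref{C}) as
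\begin{equation}\label{cubic}
\mu+p^2+U=F(u)\equiv A(u^2+\psi)-bu-\gamma u^3,\qquad \frac{\partial F}{\partial u}=u\Delta .
\end{equation}
The limit points of $u$ as $\tau\to\tau_i$ form an interval, and each of them solves the same cubic equation. Hence $u$ also has a limit $u_i$.

If $\Delta$ were nonzero in this limit, the regular system would continue the solution past $\tau_i$. Thus $\Delta=0$, that is, $3\gamma u_i^2-2A_iu_i+b=0$ with $A_i=A(x_i)$. To choose the root, note that $F(u_0)=-G_0$, while $F(u_i)\ge\mu_i-\mu_*-G_0>-G_0$. If $u_i$ were the smaller root or a double root, $F$ would decrease on $[u_0,u_i]$, which is impossible. So $u_i$ is the larger of two distinct roots. Substitution in (\ref{cubic}) gives the following.

\medskip\noindent{\bf Result 2.} {\it Under assumption (\ref{hyp}), the solution begins a finite time in the past, with finite $\phi$ and $\dot\phi$. At that time $d\equiv\sqrt{A_i^2-3\gamma b}$ is positive, and}
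\begin{gather}
h_i^2=\psi+\Big(\frac{A_i+d}{3\gamma}\Big)^2,\label{hi}\\
\mu_i+p_i^2+U(x_i)=M(A_i)\equiv\psi A_i+\frac{2A_i^3-9\gamma bA_i+2d^3}{27\gamma^2}.\label{mui}
\end{gather}

For constant $\alpha$ these relations reduce to those of \cite{BMPZ,Brown}, after a change of normalization. For a varying coupling they correct equations (26) and (27) of \cite{NF}, which were obtained for $\psi=0$ by extremizing the density at fixed $\dot\alpha$. That procedure selects the surface $2\alpha h+\dot\alpha-dG/dh=0$. But
\begin{equation}
2\alpha h+\dot\alpha-\frac{dG}{dh}=h\Delta+\alpha'p .
\end{equation}
Unless $\alpha'p=0$, we have $\Delta\ne0$ on this surface, and solutions cross it smoothly. The reason is that (\ref{KG}) contains $\dot h$, so $\dot\phi$ responds to a rapid change of $h$ while $p$ does not. Likewise, the reality condition of \cite{NF}, which is $3\gamma\le\alpha^2$ for a static field, is replaced by $3\gamma b<A_i^2$. This restricts a combination of $\alpha$ and its slope at the beginning, and gives no lower bound on $|\alpha|$ itself.

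\subsection{Nature of the Initial State}
At the initial point, $3\gamma u_i^2-b=2u_id$, so that $\partial\Delta/\partial h=-2dh_i/u_i^2$. Equation (\ref{R}) gives
\begin{equation}
\frac{d(\Delta^2)}{d\tau}=-2Q\,\frac{\partial\Delta}{\partial h}+4A'\dot x\Delta\;\longrightarrow\;\frac{4dh_iQ_i}{u_i^2}.
\end{equation}
Hence $Q_i\ge0$. If $Q_i>0$, then
\begin{equation}\label{sudden}
\dot h\simeq\mp\frac{u_i}{2}\sqrt{\frac{Q_i}{d\,h_i\,(\tau-\tau_i)}}\,,
\end{equation}
and the Ricci scalar diverges. The upper sign ($\Delta>0$) and the lower sign ($\Delta<0$) generalize the GBIG1 and GBIG2 branches of \cite{BMPZ}.

For a non-minimal coupling $Q$ has no definite sign, and one may hope that a suitable $\alpha(\phi)$ drives the solutions to $Q_i=0$. We show that this cannot happen on a set of positive measure. Let $\alpha$ and $U$ be bounded below. The phase space is the open set of $(x,p,h)$ with $h>0$ and $\mu>\mu_*$, where $\mu$, and hence $a$, is given by (\ref{C}). In the time $s$ defined by $d\tau=\Delta\,ds$, the equations become the smooth vector field
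\begin{equation}
{\cal V}=(\Delta\dot x,\ \Delta\dot p,\ -Q),
\end{equation}
with $\dot x$ and $\dot p$ taken from (\ref{xp}).

Where $\Delta\neq0$ we may use $(N,x,p)$ as coordinates. Equation (\ref{C}) gives $\partial h/\partial x=(U'-A'h^2)/h\Delta$ and $\partial h/\partial p=2p/h\Delta$. Then
\[
\frac{\partial x_N}{\partial x}=\frac{\alpha''}2+\frac{p(A'h^2-U')}{h^3\Delta},\qquad
\frac{\partial p_N}{\partial p}=-3-\frac{\alpha''}2-\frac{p(A'h^2-U')}{h^3\Delta}.
\]
The sum is $-3$, so evolution in $N$ preserves $a^3\,dN\,dx\,dp$. Now $dN/ds=h\Delta$, and $|\partial N/\partial h|=h|\Delta|/3(\mu+P)$ at fixed $x$ and $p$. Therefore ${\cal V}$ preserves the measure
\begin{equation}\label{meas}
\frac{a^3}{\mu+P}\,dx\,dp\,dh .
\end{equation}
This measure is smooth and positive, so by continuity it is preserved across $\Delta=0$ as well.

The surface $\Delta=0$ has measure zero. By Result 2, every solution starting off this surface reaches it towards the past. If $Q=0$ at the first point of arrival, that point is a zero of ${\cal V}$, and the orbit approaches it as $|s|\to\infty$. Suppose that the data with this property had positive measure. Then a subset of positive measure would converge, in one direction of $s$, to a compact part of the surface. By Egorov's theorem the convergence would be uniform on a smaller subset of positive measure. The flow would carry this subset into neighbourhoods of arbitrarily small measure, which contradicts the invariance of (\ref{meas}). This proves the following.

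\medskip\noindent{\bf Result 3.} {\it Let $\alpha$ and $U$ be bounded below. For almost all expanding initial data with $\mu>\mu_*$, the universe begins at the sudden singularity (\ref{sudden}).}

\subsection{Bouncing Solutions in AdS Bulk ($\psi<0$)}
At a turning point $h=0$, equations (\ref{F}) and (\ref{R}) give
\begin{equation}
\mu+\dot x^2=-(U+G_0),\qquad
\dot h=-\frac{3(\mu+P)+(6+\alpha'')\dot x^2-\frac12\alpha'U'}{2(A-A_b)},
\end{equation}
where $A_b=(1-\frac32\gamma\psi)/(2\sqrt{-\psi})$. If $U\ge-G_0$ everywhere, no coupling produces a bounce. For constant $\alpha$, a bounce requires $\alpha<A_b$. This gives the threshold for the disappearance of the bouncing branch seen numerically in \cite{NF}, and for $\alpha=1$ it is the condition of \cite{Brown}.

For a dynamical field the threshold does not exclude bounces. Take $A>A_b$, $\dot x=0$, $\mu=-(U+G_0)>0$ and $\alpha'U'>6(\mu+P)$. Then $\dot h>0$, and the same holds for nearby data. These conditions can be met with arbitrarily large $\alpha$. A similar mechanism, with a negative potential, is known in four dimensions \cite{BGPS}.

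\section{Quadratic Coupling and the Conformal Threshold}
We now take $\alpha=1-\xi\kappa_4^2\phi^2$. With $\zeta=6\xi$,
\begin{equation}
\alpha=1-\zeta x^2,\qquad A=1+\zeta(\zeta-1)x^2 .
\end{equation}
We let $U$ be a polynomial of degree at most four which is bounded below, and we take dust and radiation, $\mu=\mu_da^{-3}+\mu_ra^{-4}$.

\subsection{Coupling up to the Conformal Value ($\xi\le1/6$)}
For $\xi<0$ we have $\alpha\ge1$, and Section 3 applies. There is, however, no bound common to all solutions. Initial data with $p=0$ can have $\mu$ arbitrarily close to $M(A(x))-U(x)$, which grows like $x^6$. The finiteness of the density is here a dynamical property, which no algebraic bound could give.

For $0\le\xi\le1/6$ we have $A\le1$. Equation (\ref{C}) gives $\mu+U\le h^2-G$, so all solutions obey the density bound of the minimally coupled model. Although $\alpha$ need not be bounded below as a function, it is bounded along the past of each expanding solution with $\mu_0>\mu_*$. Indeed, (\ref{box}) bounds $h$, $1/h$ and $p$, the range of $N$ is finite, and $x_N=p/h-\zeta x$ then bounds $x$. So Result 2 applies. At $\xi=1/6$ we have $A\equiv1$, and the initial Hubble rate is exactly that of minimal coupling.

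\subsection{Coupling above the Conformal Value ($\xi>1/6$)}
In this range we construct solutions which start at $a=0$. We use conformal time, $d\tau=a\,d\eta$, and the rescaled field $ax$, as in four-dimensional studies of the big bang with $\alpha<0$ \cite{BCST}. Let
\begin{equation}
X=ax,\quad W=\frac{dX}{d\eta}=a^2(\dot x+hx),\quad Z=\frac{da}{d\eta}=a^2h,\quad v=a^2u=\sqrt{Z^2-\psi a^4}.
\end{equation}
The constraint becomes
\begin{align}
a^6C={}&\big[a^2+(\zeta-1)X^2\big]Z^2-2(\zeta-1)aXZW-a^2W^2\nonumber\\
&-a^3\mu_d-a^2\mu_r-a^6U(X/a)-v(ba^4+\gamma v^2).\label{Chat}
\end{align}
Using $6G-2h\,dG/dh=4u-2b\psi/u$, we find the identity
\begin{equation}\label{id}
2\Delta h^2-Q-6C=2\zeta(\dot x+hx)^2-2h^2+3(\mu-P)+6U-\zeta xU'+4u-\frac{2b\psi}u .
\end{equation}
We denote $a^4$ times its right hand side by ${\cal N}$, and $a^2\Delta$ by ${\cal D}$:
\begin{align}
{\cal N}&=2\zeta W^2-2Z^2+3a\mu_d+2\mu_r+a^4(6U-\zeta xU')+4a^2v-\frac{2b\psi a^6}v,\\
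{\cal D}&=2a^2+2\zeta(\zeta-1)X^2-3\gamma v-\frac{ba^4}v .
\end{align}
Since $a^4(6U-\zeta xU')$ and $a^3U'$ are polynomials in $a$ and $X$, these expressions are smooth at $a=0$ when $Z>0$. Consider the system
\begin{equation}\label{sys}
\frac{da}{d\eta}=Z,\quad\frac{dX}{d\eta}=W,\quad\frac{dZ}{d\eta}=a\frac{\cal N}{\cal D},\quad
\frac{dW}{d\eta}=-(\zeta-1)X\frac{\cal N}{\cal D}-\frac{a^3}2U'(X/a).
\end{equation}
The third equation says that $a^2(\dot h+2h^2)={\cal N}/{\cal D}$, and the fourth is then (\ref{KG}). By (\ref{id}), the third equation is equivalent to $\Delta\dot h+Q=-6C$. Hence (\ref{Cdot}) gives $\dot C=-6hC$, and $a^6C$ is conserved. Every solution of (\ref{sys}) with $a^6C=0$ therefore solves the field equations for $a>0$.

At $a=0$ and $Z>0$, the constraint (\ref{Chat}) and the denominator reduce to
\begin{equation}\label{a0}
\gamma Z=(\zeta-1)X^2,\qquad{\cal D}=(2\zeta-3)\gamma Z .
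\end{equation}
The first relation can be satisfied precisely when $\zeta>1$. If also $\zeta\ne3/2$, the system (\ref{sys}) is regular there, so each choice of $X\ne0$ and $W$ at $a=0$ gives a solution. These data form a two-dimensional surface in the three-dimensional constraint manifold, and the flow is transverse to it because $Z>0$. The resulting solutions thus fill an open set. The value $\zeta=3/2$ is treated in Appendix A. In all cases, as $\tau\to0$,
\begin{equation}\label{bang}
a\simeq\sqrt{2Z\tau},\qquad x^2\simeq\frac{\gamma}{2(\zeta-1)\tau},\qquad\mu\to\infty .
\end{equation}
The scalar field cancels the GB term at leading order and restores the usual big bang. Together with Section 4.1, this gives the following.

\medskip\noindent{\bf Result 4.} {\it For the quadratic coupling, the density is bounded on every solution if and only if $\xi\le1/6$. The bound is common to all solutions if and only if $0\le\xi\le1/6$. For $\xi>1/6$ there are solutions with the infinite density big bang (\ref{bang}), and they contain an open set when $\xi\ne1/4$.}
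\medskip

These solutions have $\alpha\to-\infty$, as Result 1 requires, so the lower bound on $\alpha$ in (\ref{hyp}) cannot be dropped. They cannot reach $\alpha>0$ without crossing $\alpha=0$, and in four dimensions such a crossing is unstable against anisotropy \cite{ABGS}.

\section{Spatial Curvature and Bulk Black Hole}
For constant $\alpha$ the density is bounded for every spatial curvature \cite{KMP}. With a dynamical field the sign of $K$ matters.

\subsection{Flat or Open Brane ($K\le0$) with Bulk Black Hole ($\Upsilon\ge0$)}
Let $\alpha\ge-\alpha_*$ and let $U$ be bounded below. By (\ref{b}) there is a constant $c_1>0$ such that $\psi-k/a^2\le c_1/a^2$ for $a\le1$. Also $\mu\ge\mu_0a^{-3}$ there. For all sufficiently small $a$, equation (\ref{F}) then gives
\begin{equation}
\alpha h^2+\dot\alpha h\ge\mu+\inf U-\frac{\alpha_*|k|}{a^2}+G\ge\frac{\mu_0}{2a^3}+\gamma u^3 .
\end{equation}
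In particular $h\neq0$ at small $a$, and by time reversal we may take $h>0$. There are two cases.
\begin{itemize}
\item If $h^2\le2c_1/a^2$, the first term gives $y_N\ge\mu_0/4c_1$.
\item If $h^2\ge2c_1/a^2$, then $u^2\ge h^2/2$, and the inequality of means gives $y_N\ge3(\gamma^2\mu_0/64)^{1/3}$.
\end{itemize}
So $y$ decreases towards the past at no less than a fixed rate in $N$. Since $y\ge0$, the scale factor is bounded away from zero.

\subsection{Closed Brane ($K>0$)}
We give a counterexample with $\alpha\ge1$ and $U\ge0$. Take $k=1$, $\Upsilon=0$, radiation only, $\alpha=1-\zeta x^2$ with any $\zeta<0$, and $U=\lambda_4x^4$ with any $\lambda_4>0$. In terms of $X=ax$, $\Pi=a^2p$, $Y=ah$ and $\nu=\sqrt{Y^2+1-\psi a^2}$, equations (\ref{F}) and (\ref{KG}) read
\begin{gather}
\big[a^2+\zeta(\zeta-1)X^2\big]Y^2+a^2-\zeta X^2-\Pi^2=\mu_r+\lambda_4X^4+a\nu(ba^2+\gamma\nu^2),\label{cl}\\
a_N=a,\qquad X_N=(1-\zeta)X+\frac\Pi Y,\nonumber\\
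\Pi_N=(\zeta-1)\Pi-\zeta(\zeta-1)XY-\frac{2\lambda_4X^3+\zeta X}{Y}.
\end{gather}
This system has an equilibrium at $a=0$, with
\begin{equation}
\Pi=(\zeta-1)XY,\quad 2\lambda_4X^2=(1+|\zeta|)Y^2+|\zeta|,\quad 2\mu_r=X^2\big[\,|\zeta|-3(1+|\zeta|)Y^2\big].
\end{equation}
Any sufficiently small $Y>0$ gives $\mu_r>0$. At this point the $Y$-derivative of (\ref{cl}) is $2\zeta(\zeta-1)X^2Y\ne0$. So $Y$ is locally a smooth function of $(a,X,\Pi)$, and we have a smooth autonomous system.

By the unstable manifold theorem, an equilibrium has an invariant manifold tangent to its unstable subspace, and the orbits on this manifold tend to the equilibrium in the past. Because $a_N=a$, the form $da$ is a left eigenvector of the linearization with eigenvalue $1$. It vanishes on the centre and stable subspaces, so it cannot vanish on the unstable one. The unstable manifold therefore contains orbits with $a>0$. They have $a\simeq Y\tau$ and $\mu\to\infty$ as $\tau\to0$. Combining the two subsections, we obtain the following.

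\medskip\noindent{\bf Result 5.} {\it If $\alpha$ and $U$ are bounded below, $K\le0$ and $\Upsilon\ge0$, no solution approaches $a=0$. For $K>0$ this statement is false, even with $\alpha\ge1$ and $U\ge0$.}

\section{Summary and Conclusions}
We have studied the self-accelerating GBIG brane with a non-minimally coupled scalar field which obeys its equation of motion. On a flat or open brane, the density stays finite for every coupling function and potential that are bounded below. This follows from the monotonicity of $a(\alpha+\alpha_*)$, whose growth rate is bounded below by the matter and GB terms together. The conclusion fails in general if the coupling is unbounded below or if the brane is closed.

For a flat brane without a bulk black hole, the redshift obeys the explicit bound (\ref{zmax}), and the initial state is given by (\ref{hi}) and (\ref{mui}). The quantity which controls this state is $A=\alpha+\frac{3}{2\kappa_4^2}(d\alpha/d\phi)^2$. A coupling which is bounded below can shift the sudden singularity, but cannot remove it for a set of data of positive measure. For the quadratic coupling, finite density is guaranteed exactly up to the conformal value $\xi=1/6$.

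We do not claim that the bound (\ref{zmax}) is optimal, or that the closed counterexample is generic. All results concern the homogeneous and isotropic background. They do not address the ghost of the self-accelerating branch \cite{Koyama}.

\bigskip\noindent{\bf APPENDIX A: The Coupling $\xi=1/4$}\\
For $\zeta=3/2$, equation (\ref{a0}) gives ${\cal D}=0$ at $a=0$. We multiply (\ref{sys}) by ${\cal D}$ and obtain the smooth vector field ${\cal D}E_1+{\cal N}E_2$, where
\[
E_1=Z\partial_a+W\partial_X-\tfrac12a^3U'\partial_W,\qquad E_2=a\partial_Z-\tfrac12X\partial_W .
\]
At $a=0$ the potential drops out of ${\cal N}$, because $6-4\zeta=0$, and ${\cal N}=3W^2-2Z^2+2\mu_r$. Choose $Z>\sqrt{\mu_r}$, $X=\sqrt{2\gamma Z}$ and $W=\sqrt{2(Z^2-\mu_r)/3}$. At this point ${\cal D}={\cal N}=a^6C=0$, so it is an equilibrium, and
\[
E_1{\cal D}=3XW,\qquad E_2{\cal D}=0,\qquad E_2{\cal N}=-3XW .
\]
The linearization is $E_1\otimes d{\cal D}+E_2\otimes d{\cal N}$, with eigenvalues $3XW$, $-3XW$, $0$ and $0$. The unstable manifold is thus a curve, tangent to $E_1$ plus a multiple of $E_2$. Along this tangent, $a$ and ${\cal D}$ increase at the positive rates $Z$ and $3XW$. The half of the curve with $a>0$ therefore has ${\cal D}>0$ near the equilibrium, and it gives a solution of (\ref{sys}). On it $a^6C$ is constant and tends to zero, so it vanishes. Since $Z$ and $X$ tend to the chosen values, the solution has the form (\ref{bang}).

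\end{document}
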